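\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\TK}{T_{\mathrm{K}}}
\newcommand{\TD}{T_{\mathrm{Dy}}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Limits of sympathetic cooling in a degenerate Fermi-Fermi mixture\\ of dysprosium and potassium atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present a theory of the last stage of sympathetic cooling in a mixture of two degenerate Fermi gases, such as $^{161}$Dy and $^{40}$K. The cooled species has no collisions of its own and does not stay thermal. If its Fermi sea lies inside that of the coolant, the Boltzmann equation reduces at low temperature to a nonlinear equation with a single coupling constant $G$, which is independent of the trap and the atom numbers. We find a maximum principle for this equation and use it to bound the temperature lag for arbitrary evaporation ramps. A ramp with logarithmic rate at most $\lambda$ leaves $\TK^2-\TD^2\le\max(\lambda,1/t)/G$ after a time $t$. For linear and exponential ramps we enclose the lag between two bounds that differ by at most 20\% at all times. We also obtain an exact solution for the decoupling of the two species. For the Dy conditions already demonstrated, the theory predicts $T/T_F\approx0.05$ for K, as compared with the measured values of 0.22 and 0.09.
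\end{abstract}

\maketitle

\section{Introduction}

Pairing between fermions of unequal mass is expected to give rise to superfluid phases that are hard to reach with equal masses, among them the Fulde-Ferrell-Larkin-Ovchinnikov state~\cite{Gubbels2009,Gubbels2013}. These phases require both components to be deeply degenerate. In an ultracold mixture, one species is usually evaporated and the other one is cooled by contact with it. How closely the second species can follow the first is therefore a central question.

Ravensbergen \emph{et al.}~\cite{Rav2018} produced a degenerate mixture of $^{161}$Dy and $^{40}$K in this way, with $T/T_F=0.09$ for Dy and $0.22$ for K. Near the end of their ramp the K temperature stopped following that of Dy. They suggested Pauli blocking as the cause and left the final limits of the scheme open. Ye \emph{et al.}~\cite{Ye2022} later reached $0.13$ for Dy and $0.09$ for K, with K again the warmer component. Double degeneracy has also been achieved with Li-K~\cite{Taglieber2008} and Li-Cr~\cite{Ciamei2022}. With a bosonic coolant, Karpov \emph{et al.}~\cite{Karpov2026} recently obtained $T/T_F=0.024$ and found the thermalization time to be independent of degeneracy. A fermionic coolant is different, because its own excitations are Pauli blocked as well.

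Interspecies thermalization is commonly described by assigning a temperature to each gas~\cite{Mosk2001}. Degenerate mixtures have been treated with ergodic quantum Boltzmann equations~\cite{Geist1999,Holland2000}, and the limits set by atom loss have been analyzed for bosonic coolants~\cite{Timmermans2001,Carr2004}. The closest analytical work concerns electrons in metals. Kabanov and Alexandrov~\cite{Kabanov2008} solved the \emph{linearized} kinetic equation for a bath of \emph{constant} temperature by a Fourier transform in energy, a method familiar from Fermi-liquid transport~\cite{Brooker1968}. They showed that the asymptotic relaxation rate is $5/8$ of that of the two-temperature model~\cite{Allen1987}. Temperature ramps have been studied for fermionic modes that relax independently of each other~\cite{King2023,Bacsi2023}. Neither approach covers a gas of fixed atom number that falls far behind its coolant.

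Here we treat the nonlinear problem for a time-dependent coolant temperature. We show that, in the deeply degenerate regime, any ramp with $-\dot T_{\mathrm{Dy}}/\TD\le\lambda_{\max}$ leaves
\begin{equation}
\TK^2-\TD^2\le\frac{\max(\lambda_{\max},1/t)}{G},
\label{headline}
\end{equation}
whatever the initial K temperature. The coupling
\begin{equation}
G=\frac{\pi k_{\mathrm B}^2a^2(m+M)^2}{3\hbar^3m}
\label{G}
\end{equation}
contains only the scattering length $a$ and the masses $m$ of K and $M$ of Dy. We also give a lower bound, which for the usual ramps fixes the lag to within a factor of $6/5$. Our work is theoretical. The bounds are proved within the kinetic model, and the temperatures that we quote for Dy-K are predictions.

The article is organized as follows. Section~\ref{model} introduces the kinetic model and its low-temperature limit. Section~\ref{cooling} contains the main results: a comparison principle, the bounds on the lag, the decoupling law, and their application to Dy-K. Section~\ref{conclusion} gives an outlook. The proofs are collected in the Appendices. From now on we set $k_{\mathrm B}=1$ and write $T$ for $\TD$.

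\section{Kinetic model and Fermi-surface limit\label{model}}

This Section prepares the equation on which our results rest. We describe the collisions in Sec.~\ref{collisions} and take the degenerate limit in Sec.~\ref{nested}.

\subsection{Interspecies collisions\label{collisions}}

We consider spin-polarized K atoms in a harmonic potential $V(\mathbf r)$. They collide with Dy with the cross section $4\pi a^2$ and do not collide with each other. We assume that dipolar collisions keep Dy in equilibrium at a temperature $T(t)$. This is the actual Dy temperature, including the effect of the heat load from K. Atom loss and technical heating are not part of the model.

The K distribution $F(\mathbf r,\mathbf p,t)$ obeys the Boltzmann equation
\begin{multline}
\Big(\partial_t+\frac{\mathbf p}{m}\cdot\nabla_{\mathbf r}-\nabla V\cdot\nabla_{\mathbf p}\Big)F\\
=\int d^3p'\,\big[W'F'(1-F)-WF(1-F')\big],
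\label{boltzmann}
\end{multline}
where $F'=F(\mathbf r,\mathbf p',t)$, and $W$ and $W'$ are the rates for $\mathbf p\to\mathbf p'$ and its reverse. We measure the energy $\epsilon=p^2/2m+V-\mu$ from the initial chemical potential $\mu$. For a collision with wave numbers $k\to k'$, momentum transfer $\hbar q$, and energy loss $\omega=\epsilon-\epsilon'$, the rate integrated over the azimuthal angle is (Appendix~\ref{rates})
\begin{equation}
W\,d^3p'=\gamma\,J(\omega)\,\eta(q,\omega)\,d\epsilon'\,\frac{dq}{2k}.
\label{rate}
\end{equation}
Here $|k-k'|\le q\le k+k'$,
\begin{equation}
J(\omega)=\frac{\omega}{1-e^{-\omega/T}},\qquad \gamma=\frac{3G}{\pi^2},
\end{equation}
and $\eta\in[0,1]$ is the mean occupation of a certain band of Dy states. Equation~(\ref{rate}) includes the Pauli blocking of Dy at any temperature. For small $\omega$ and $T$, $\eta$ is one if $q$ is less than twice the local Fermi wave number $k_F^{\mathrm{Dy}}(\mathbf r)$, and zero otherwise.

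\subsection{Nested Fermi seas\label{nested}}

We call the Fermi seas nested if $k_F^{\mathrm K}(\mathbf r)<k_F^{\mathrm{Dy}}(\mathbf r)$ throughout the K cloud, including its edge. Near the Fermi surface we then have $\eta\to1$, and the integral over $dq/2k$ tends to one at every position. All dependence on the densities drops out. A distribution $F=f(\epsilon,t)$ is unaffected by the motion in the trap, so it keeps this form without any assumption of ergodicity. It obeys
\begin{multline}
\partial_tf(\epsilon)=\gamma\int_{-\infty}^{\infty}d\epsilon'\,\Big\{J(\epsilon'-\epsilon)f(\epsilon')[1-f(\epsilon)]\\
-J(\epsilon-\epsilon')f(\epsilon)[1-f(\epsilon')]\Big\}.
\label{kinetic}
\end{multline}

We take the initial state to be a Fermi distribution of temperature $T_0$. With $\Theta$ the step function, $h=f-\Theta(-\epsilon)$ then satisfies $\int h\,d\epsilon=0$ at all times. Since $f$ does not remain thermal, we define the K temperature through the excitation energy,
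\begin{equation}
E=\int\epsilon\,h\,d\epsilon=\frac{\pi^2}{6}\TK^2 .
\label{TKdef}
\end{equation}
For a Fermi distribution this is the usual temperature.

The step from Eq.~(\ref{boltzmann}) to Eq.~(\ref{kinetic}) is controlled by $\zeta=T_0/\mu$. In Appendix~\ref{limit} we prove that, for $T(t)\le T_0$ and $t\le t_*$,
\begin{equation}
\int\frac{d^3r\,d^3p}{(2\pi\hbar)^3}\,|F-f|\le C\,\zeta\,\nu_0T_0 .
\label{L1}
\end{equation}
Here $\nu_0$ is the K density of states at the Fermi level, so that $\nu_0T_0$ measures the number of thermally excited atoms. The constant $C$ depends only on $\gamma T_0^2t_*$, on $M/m$, and on the margin by which the seas are nested. The values of $\TK^2$ from the two equations differ by at most $CT_0^2\,\zeta\ln(1/\zeta)$ for small $\zeta$. The results below are exact for Eq.~(\ref{kinetic}), and they hold for Eq.~(\ref{boltzmann}) up to this error.

\section{Sympathetic cooling\label{cooling}}

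We now turn to our main results. Section~\ref{edge} introduces a way of comparing nonthermal distributions. We use it to bound the lag in Sec.~\ref{ramps} and to describe the decoupling in Sec.~\ref{decoupling}. In Sec.~\ref{DyK} we insert the parameters of the Dy-K mixture.

\subsection{Comparison of Fermi edges\label{edge}}

Two Fermi distributions of different temperature cross at $\epsilon=0$, so the occupation numbers do not order states from cold to hot. We use instead the cosine transform of the Fermi edge,
\begin{equation}
\chi(\tau,t)=-\int\partial_\epsilon f\,\cos(\epsilon\tau)\,d\epsilon=1-E\tau^2+\dots
\label{chi}
\end{equation}
A Fermi distribution of temperature $\theta$ gives $\chi=s(\pi\theta\tau)$, with $s(x)=x/\sinh x$. Colder states thus have larger $\chi$.

In Appendix~\ref{principle} we show that Eq.~(\ref{kinetic}) implies, without linearization, $\R[\chi]=0$, where
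\begin{equation}
\R[\chi]=\partial_t\chi-\gamma\Big[\frac{\chi''}{2}-\frac{\chi'}{\tau}-\big(U_T+E[\chi]\big)\chi\Big].
\label{pde}
\end{equation}
Primes on $\chi$ denote derivatives with respect to $\tau$, and $E[\chi]=-\chi''(0)/2$. The coolant enters through
\begin{equation}
U_T(\tau)=2\int_0^\infty\frac{\omega\,(1-\cos\omega\tau)}{e^{\omega/T}-1}\,d\omega=\pi^2T^2u(\pi T\tau),
\label{U}
\end{equation}
with $u(x)=\frac13+\sinh^{-2}x-x^{-2}$. The function $U_T$ is nonnegative and increases with $T$.

Equation~(\ref{pde}) is singular at $\tau=0$, and its nonlinearity is nonlocal. Nevertheless it has a comparison principle, which we prove in Appendix~\ref{principle}:

\emph{Let $\chi_1\ge\chi_2$ at $t=0$, let $\R[\chi_1]\ge\R[\chi_2]$ at all times, and let one of the two functions be nonnegative. Then $\chi_1\ge\chi_2$ and $E[\chi_1]\le E[\chi_2]$ at all times.}

Every nonnegative trial function with a residual $\R$ of one sign, and with the right initial ordering, therefore gives a bound on $\TK$. Comparisons of Fourier transforms are used in a similar spirit for classical Maxwell models~\cite{Bobylev2009}.

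\subsection{Cooling along an evaporation ramp\label{ramps}}

Let $T(t)>0$ be a continuously differentiable ramp with $T(0)\le T_0$. We define its logarithmic rate and the lag by
\begin{equation}
\lambda=-\dot T/T,\qquad D=\TK^2-T^2 .
\end{equation}
The following three statements are proved in Appendix~\ref{bounds}.

(i) \emph{For every ramp, $D\le D_+$, where}
\begin{equation}
\dot D_+=-GD_+^2+2T^2\,[\lambda-GD_+]_+
\label{upper}
\end{equation}
\emph{and $D_+(0)=D(0)$.} Here $[x]_+=\max(x,0)$. Equation~(\ref{headline}) follows from this. Moreover, holding $T$ constant for a time $t_h$ gives $D\le1/(Gt_h)$, whatever ramp came before.

(ii) \emph{For every nonincreasing ramp, $\TK\ge T_-$, where}
\begin{equation}
\frac{d}{dt}T_-^2=-\frac65\,G\,\big(T_-^4-T^4\big),\qquad T_-(0)=T_0 .
\label{lower}
\end{equation}
This is the two-temperature model, which results if $f$ is assumed to stay thermal. That model can therefore only overestimate the cooling.

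(iii) \emph{Let the ramp start from equilibrium, $T(0)=T_0$. Let it be nonincreasing and twice continuously differentiable, with $1/T$ convex in time. Then $T_-\le\TK\le T_+$, where}
\begin{equation}
\frac{d}{dt}T_+^2=-G\,\big(T_+^4-T^4\big),\qquad T_+(0)=T_0,
\label{upper2}
\end{equation}
\emph{and at all times}
\begin{equation}
T_+^2-T^2\le\frac65\,\big(T_-^2-T^2\big).
\label{ratio}
\end{equation}

Statement (iii) covers linear and exponential ramps of any speed. It determines the lag to within 20\% and $\TK$ to within 10\%, even when K is much hotter than Dy. Neither coefficient can be improved. The value $6/5$ in Eq.~(\ref{lower}) gives the exact initial cooling rate of a thermal cloud. The value $1$ in Eq.~(\ref{upper2}) is attained at long times on an exponential ramp (Sec.~\ref{decoupling}).

As an example, consider a linear ramp of slope $-v$ that runs from $T_0\gg(v/G)^{1/3}$ down to zero. Equations~(\ref{lower}) and (\ref{upper2}) can then be solved with Bessel functions (Appendix~\ref{bounds}). To the digits shown, the final temperature satisfies
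\begin{equation}
0.77\,(v/G)^{1/3}\le\TK\le0.82\,(v/G)^{1/3}.
\label{linear}
\end{equation}

\subsection{Decoupling of the two species\label{decoupling}}

For the hyperbolic ramp $T=A/(t+t_0)$, Eq.~(\ref{kinetic}) has an exact solution. It is the Fermi distribution at the momentary Dy temperature, convolved with a Gaussian of variance $1/[\gamma(t+t_0)]$. Its temperature is given by
\begin{equation}
\TK^2=\frac{A^2}{(t+t_0)^2}+\frac{1}{G\,(t+t_0)} .
\label{exact}
\end{equation}
This solution describes the whole crossover. For $t+t_0\ll GA^2$, K follows Dy. At later times K falls behind, and its Fermi edge approaches the nonthermal shape $\frac12\mathrm{erfc}(\epsilon\sqrt{\gamma t/2})$.

The late-time temperature is universal. We show in Appendix~\ref{late} that, from any thermal initial state,
\begin{equation}
\lim_{t\to\infty}G\,t\,\TK^2=1\qquad\text{if}\quad tT^2\to0,
\label{universal}
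\end{equation}
and that no ramp gives a smaller limit. For power-law ramps $T\propto(t+t_0)^{-\alpha}$, the ratio $\TK/T$ tends to one if $\alpha<1/2$ and diverges if $\alpha>1/2$. Pauli blocking thus makes K decouple from any sufficiently fast ramp. It does not produce a plateau, since the decoupled gas continues to cool as $(Gt)^{-1/2}$.

\subsection{Application to the $^{161}$Dy-$^{40}$K mixture\label{DyK}}

Reference~\cite{Rav2018} reports $\TD=45\,$nK and Fermi energies of $500\,$nK for Dy and $1.13\,\mu$K for K. The mass ratio is $4.03$, and the optical potential is $3.22$ times stronger for K, corresponding to a trap frequency ratio of $3.60$~\cite{Ye2022}. For concentric clouds both squared Fermi wave numbers are linear in $V$, so it suffices to check the nesting at the center and at the edge of the K cloud. The two conditions read $4.03\times500>1130$ and $3.22\times500>1130$, and both are fulfilled.

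The clouds must indeed be concentric. Without levitation, the reported sag of $7\,\mu$m is comparable to the vertical Dy radius of about $6.5\,\mu$m. We therefore assume that the sag is matched by the ``magic'' field gradient~\cite{Lous2017,Rav2018}, and that the optical power is set to keep Dy at $45\,$nK.

Table~\ref{numbers} shows the bound~(i) after a final hold of $1\,$s. Even for the smallest scattering length, it places K below $T/T_F=0.05$. Since $G$ does not depend on the density, one can also compress K in a species-selective trap~\cite{Onofrio2002,Karpov2026} before the hold, at no cost in the coupling. The seas stay nested up to a K Fermi energy of $(M/m)\times500\,\mathrm{nK}=2.0\,\mu$K. At $1.8\,\mu$K the same bound gives $T/T_F<0.03$.

\begin{table}
\caption{\label{numbers}Upper bounds from Eq.~(\ref{kinetic}) after a hold of $t_h=1\,$s, for $\TD=45\,$nK and a K Fermi temperature of $1.13\,\mu$K. The value $40\,a_0$ is the estimate at $430\,$mG in the preprint version of Ref.~\cite{Rav2018}, and $62\,a_0$ is the value quoted for that field in Ref.~\cite{Ye2022}. The latter work used $200\,a_0$ for thermalization near a Feshbach resonance.}
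\begin{ruledtabular}
\begin{tabular}{cccc}
$|a|/a_0$ & $(Gt_h)^{-1/2}$ (nK) & $\TK$ (nK) & $\TK/T_{F,\mathrm K}$\\
\hline
40 & 28.0 & 53.0 & 0.047\\
62 & 18.0 & 48.5 & 0.043\\
200 & 5.6 & 45.4 & 0.040
\end{tabular}
\end{ruledtabular}
\end{table}

Two corrections matter in practice, and for these we only give estimates. The first is the finite degeneracy. Dy cannot absorb an energy $\omega$ at momentum transfers below $|\omega|/v_F^{\mathrm{Dy}}$, where $v_F^{\mathrm{Dy}}$ is its local Fermi velocity. This removes a fraction $|\omega|/(2\hbar k_F^{\mathrm K}v_F^{\mathrm{Dy}})$ of the rate~(\ref{rate}). The fraction is $|\omega|/(1.5\,\mu\mathrm K)$ at the trap center and about $|\omega|/(0.6\,\mu\mathrm K)$ on average over the K Fermi surface. Typical transfers near $45\,$nK are $0.2\,\mu$K, so $G$ is effectively lowered by about one third. This changes the first entry for $\TK$ from $53$ to about $57\,$nK.

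The second correction is hole heating~\cite{Timmermans2001}. A K loss rate $\kappa$ adds at most about $\kappa\mu^2/2\pi^2$ to $d\TK^2/dt$. We take $\kappa=0.05\,\mathrm s^{-1}$, from the halving of the K number during the $14$-s ramp of Ref.~\cite{Rav2018}. Balancing this against Eq.~(\ref{upper2}) raises $\TK$ by about $6\,$nK for $40\,a_0$. With both corrections we expect $T/T_F$ between $0.05$ and $0.06$ for $40\,a_0$, and about $0.05$ or less for the larger scattering lengths.

Our results do not identify the cause of the value $\TK=250\,$nK measured in Ref.~\cite{Rav2018}, whose authors found that levitation did not remove the decoupling. At that temperature the energy transfers are comparable to the Dy Fermi energy, and Eq.~(\ref{kinetic}) overestimates the cooling considerably. What we have shown is that, once the mixture is deeply degenerate and nested, Pauli blocking allows K to come close to the Dy temperature within about a second. A persistent lag well above Eq.~(\ref{headline}) under these conditions would point to an effect outside the model, such as heating or a bias in thermometry.

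\section{Conclusion and Outlook\label{conclusion}}

We have determined how closely one degenerate Fermi gas follows another during evaporation. A comparison principle for the Fermi edge bounds the lag for every ramp, fixes it to within a factor of $6/5$ for the usual ramps, and yields the decoupling law $\TK^2\simeq1/(Gt)$. These statements hold for the nonlinear kinetic equation, with no assumption that the cooled gas is thermal. For Dy-K they predict that matched sags and a short final hold bring K to $T/T_F\approx0.05$, and to about $0.03$ with selective compression. This would improve on the value $0.09$ of Ref.~\cite{Ye2022}, and it remains to be tested experimentally.

A direct test is to measure the lag as a function of the ramp rate and of the scattering length, which can be tuned at low field~\cite{Ye2022}. The lag should scale with $1/a^2$ on slow ramps and should not depend on the atom numbers. On the theoretical side, the open problem is to extend the comparison principle to displaced clouds and to moderate degeneracy, where the coupling varies across the trap.

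\appendix

\section{Collision rate\label{rates}}

With $g=2\pi\hbar^2a(m+M)/mM$, the golden rule gives $W\,d^3p'=(2\pi/\hbar)\,g^2S(q,\omega)\,d^3k'/(2\pi)^3$. Here
\begin{equation}
S=\int\frac{d^3l}{(2\pi)^3}\,n_{\mathbf l}\,(1-n_{\mathbf l+\mathbf q})\,\delta(\omega-\mathcal E_{\mathbf l+\mathbf q}+\mathcal E_{\mathbf l}),
\end{equation}
$\mathcal E_{\mathbf l}=\hbar^2l^2/2M$, and $n$ is the local Fermi function of Dy. The angular integration yields
\begin{equation}
S=\frac{M^2}{4\pi^2\hbar^4q}\int_{(\omega-\mathcal E_q)^2/4\mathcal E_q}^\infty n(\mathcal E)\,[1-n(\mathcal E+\omega)]\,d\mathcal E .
\end{equation}
The integrand equals $[n(\mathcal E)-n(\mathcal E+\omega)]/(1-e^{-\omega/T})$. Hence $S=M^2J\eta/(4\pi^2\hbar^4q)$, with
\begin{equation}
\eta=\frac1{|\omega|}\int_{\mathcal E_-}^{\mathcal E_+}n\,d\mathcal E,\quad
\mathcal E_\pm=\frac{\hbar^2}{2M}\Big(\frac q2\pm\frac{M|\omega|}{\hbar^2q}\Big)^2 .
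\label{eta}
\end{equation}
Note that $\mathcal E_+-\mathcal E_-=|\omega|$ and that $\eta$ is even in $\omega$. Inserting $d^3k'=2\pi(m/\hbar^2)\,d\epsilon'\,q\,dq/k$ gives Eq.~(\ref{rate}), with
\begin{equation}
\gamma=\frac{g^2mM^2}{4\pi^3\hbar^7}=\frac{a^2(m+M)^2}{\pi\hbar^3m}.
\end{equation}

\section{Fermi-surface limit\label{limit}}

\emph{Solutions and their tails.} Let $T(t)\le T_0$. Both Eq.~(\ref{kinetic}) and Eq.~(\ref{boltzmann}), taken along a trajectory, have the form $\dot F=Q_+[F](1-F)-Q_-[F]F$. The rates $Q_\pm$ are nonnegative, $Q_+$ increases with $F$, and $Q_-$ decreases. Consider the functions $0\le F\le1$ with
\begin{equation}
F\le e^{ct-\epsilon/2T_0},\qquad1-F\le e^{ct+\epsilon/2T_0},
\label{tails}
\end{equation}
where $c=\pi^2\gamma T_0^2$. The initial state belongs to this class. Since $J$ increases with $T$, we have $\gamma\int Je^{-\omega/2T_0}d\omega\le c$. Together with $\int\eta\,dq/2k\le1$, this gives $Q_\pm\le c\,e^{ct\mp\epsilon/2T_0}$.

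Solving the linear equation with given $Q_\pm[F]$ therefore maps the class into itself and preserves order. The iterates of the largest element decrease to a solution, which obeys Eq.~(\ref{tails}). For a ramp that exceeds $T_0$, one replaces $T_0$ by the maximum of $T$ in this construction.

\emph{Stability.} Let $F$ and $\tilde F$ take values in $[0,1]$, with mean $\bar F$ and difference $\delta F$. The integrand of Eq.~(\ref{boltzmann}) is bilinear in $F$ and $F'$, so the difference of the two integrands is exactly
\begin{equation}
[W'(1-\bar F)+W\bar F]\,\delta F'-[W(1-\bar F')+W'\bar F']\,\delta F .
\end{equation}
This is the integrand of a linear master equation with nonnegative rates. It cannot increase the $L^1$ norm of $\delta F$, a standard property of conservative, order-preserving dynamics~\cite{Crandall1980}. The motion in the trap conserves this norm. Solutions are thus unique. Moreover, the left side of Eq.~(\ref{L1}) is at most the time integral of the $L^1$ norm of the error with which $f(\epsilon,t)$ satisfies Eq.~(\ref{boltzmann}).

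\emph{Error.} Let $I(\epsilon,\epsilon')$ be the curly bracket in Eq.~(\ref{kinetic}). Let $B=\int\eta\,dq/2k\le1$, with $B=k'=0$ if $\epsilon'$ is not accessible at $\mathbf r$. The norm of the error is at most $\gamma\iint\Lambda\,|I|\,d\epsilon\,d\epsilon'$, where
\begin{equation}
\Lambda(\epsilon,\epsilon')=\int d^3r\,\frac{mk}{2\pi^2\hbar^2}\,(1-B).
\end{equation}
We use Eq.~(\ref{tails}), the bound $J(\omega)\le(T_0+|\omega|)\,e^{-[-\omega]_+/T_0}$, and $[\epsilon]_++[-\epsilon']_++[\epsilon'-\epsilon]_+\ge\max(|\epsilon|,|\epsilon'|)$. For $t\le t_*$ they give
\begin{equation}
|I|\le CT_0\,e^{-(|\epsilon|+|\epsilon'|)/8T_0}.
\label{Ibound}
\end{equation}

Let $\hbar k_0=\sqrt{2m\mu}$. Nesting with a margin $\delta\in(0,1)$ means that $k_F^{\mathrm{Dy}}\ge k+\delta k_0$ for all K states with $|\epsilon|\le\delta\mu$, where $k_F^{\mathrm{Dy}}$ is defined by the local chemical potential of Dy. For $|\epsilon|,|\epsilon'|\le\delta\mu$ we write
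\begin{equation}
k(1-B)=[k-k']_++\frac12\int(1-\eta)\,dq .
\end{equation}
The first term contributes $[\nu(\epsilon)-\nu(\epsilon')]_+\le C\nu_0|\omega|/\mu$ to $\Lambda$, where $\nu(\epsilon)=\nu_0(1+\epsilon/\mu)^2$ is the density of states.

In the second term, let $q_0=2M|\omega|/(\hbar^2\delta k_0)$. For $q\ge q_0$, Eq.~(\ref{eta}) gives $\sqrt{2M\mathcal E_+}/\hbar\le k_F^{\mathrm{Dy}}-\delta k_0/2$. Hence $1-\eta\le1-n(\mathcal E_+)\le e^{-\delta^2m/4M\zeta}\le C\zeta$. The remaining range of $q$ has length at most $q_0=Ck_0|\omega|/\mu$. Altogether,
\begin{equation}
\Lambda\le C\nu_0\,(|\omega|+T_0)/\mu .
\end{equation}
Outside $|\epsilon|,|\epsilon'|\le\delta\mu$ we use $\Lambda\le\nu(\epsilon)$. By Eq.~(\ref{Ibound}), that region contributes an amount exponentially small in $1/\zeta$. The norm of the error is therefore at most $C\gamma\nu_0\zeta T_0^3$, and integration over time gives Eq.~(\ref{L1}).

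For Eq.~(\ref{boltzmann}) we define $E$ as the phase-space integral of $\epsilon\,[F-\Theta(-\epsilon)]/\nu_0$. We split this integral at $|\epsilon|=4T_0\ln(1/\zeta)$, and use Eq.~(\ref{L1}) inside and Eq.~(\ref{tails}) outside. Replacing $\nu(\epsilon)$ by $\nu_0$ costs $O(\zeta T_0^2)$. This gives the error $CT_0^2\zeta\ln(1/\zeta)$ stated in Sec.~\ref{nested}.

\section{Comparison principle\label{principle}}

\emph{Equation for $\chi$.} We split $J(\omega)=[\omega]_++j(\omega)$, where $j=|\omega|/(e^{|\omega|/T}-1)$ is even. The Pauli factors cancel in the terms containing $j$. The other terms are $(1-f)P-fH$, with
\begin{align}
P&=\int_\epsilon^\infty(\epsilon'-\epsilon)f(\epsilon')\,d\epsilon',\\
H&=\int_{-\infty}^\epsilon(\epsilon-\epsilon')[1-f(\epsilon')]\,d\epsilon' .
\end{align}
From $\int h\,d\epsilon=0$ we obtain $P+H=\epsilon^2/2+E$. Hence
\begin{multline}
\gamma^{-1}\partial_tf=P-\big(\tfrac12\epsilon^2+E\big)f\\
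+\int j(\omega)\,[f(\epsilon+\omega)-f(\epsilon)]\,d\omega .
\label{split}
\end{multline}
Let $p=-\partial_\epsilon f$ and $X=\int p\,e^{i\epsilon\tau}d\epsilon$, with derivatives understood as distributions. We apply $-\partial_\epsilon^2$ to Eq.~(\ref{split}) and use $\partial_\epsilon^2P=f$. The first line on the right becomes $-2\epsilon p-(\epsilon^2/2+E)\,\partial_\epsilon p$. The Fourier transform of the whole equation is
\begin{equation}
-\frac{i\tau}{\gamma}\partial_tX=2iX'-\frac i2(\tau X)''+i\tau(E+U_T)X .
\end{equation}
Dividing by $-i\tau$ and taking the real part gives $\R[\chi]=0$.

\emph{Admissible functions.} The comparison principle applies to functions $\chi=1-\tau^2e(\tau,t)$ with the following properties. The function $e$ is even in $\tau$ and has continuous derivatives $e'$, $e''$, and $\partial_te$. It tends to zero for $\tau\to\infty$, uniformly on bounded time intervals. Then $E[\chi]=e(0,t)$. For the solution of Eq.~(\ref{kinetic}), $e=\int h\,\tau^{-1}\sin(\epsilon\tau)\,d\epsilon$ has these properties because of Eq.~(\ref{tails}). All our trial functions have them too.

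\emph{Proof.} Let $d=(\chi_1-\chi_2)/\tau^2=e_2-e_1$. Denote the nonnegative function by $\chi_*=1-\tau^2e_*$, and the energy of the other one by $E_o$. In either case,
\begin{equation}
E[\chi_1]\chi_1-E[\chi_2]\chi_2=E_o\tau^2d-d(0)\chi_* .
\end{equation}
We also have
\begin{equation}
\frac12(\tau^2d)''-\frac{(\tau^2d)'}{\tau}=\tau^2\Big(\frac{d''}{2}+\frac{d'}{\tau}\Big)-d .
\end{equation}
After division by $\gamma\tau^2$, the inequality $\R[\chi_1]\ge\R[\chi_2]$ becomes
\begin{equation}
\frac{\partial_td}{\gamma}\ge\frac{d''}{2}+\frac{d'}{\tau}+\chi_*\frac{d(0)-d}{\tau^2}-(U_T+E_o+e_*)\,d .
\label{dineq}
\end{equation}
The singular term and the nonlinearity have combined into a term with a definite sign at a minimum of $d$.

The usual argument~\cite{Protter1967} now applies. On a bounded time interval, choose $L$ such that $L+\gamma(U_T+E_o+e_*)>0$. Suppose that $d$ is negative somewhere. Since $d\to0$ for $\tau\to\infty$ and $d\ge0$ initially, $e^{-Lt}d$ attains a negative minimum at some $\tau_0$ and $t>0$. There $\partial_td\le Ld$. If $\tau_0\neq0$, the first three terms on the right of Eq.~(\ref{dineq}) are nonnegative. If $\tau_0=0$, their sum has the limit $d''(0)\ge0$. In both cases $[L+\gamma(U_T+E_o+e_*)]\,d\ge0$, which is a contradiction. Hence $d\ge0$, and $d(0)=E[\chi_2]-E[\chi_1]\ge0$.

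\section{Bounds on the lag\label{bounds}}

\emph{Elementary inequalities.} Let $\ell(x)=x\coth x-1$ and $y_n=\pi^2n^2$, so that $\sum_{n\ge1}y_n^{-1}=1/6$ and $\sum_{n\ge1}y_n^{-2}=1/90$. The partial-fraction expansions are
\begin{equation}
\frac{\ell}{x^2}=\sum_{n\ge1}\frac{2}{x^2+y_n},\quad
\frac{u}{x^2}=\sum_{n\ge1}\frac{2(x^2+3y_n)}{y_n(x^2+y_n)^2}.
\end{equation}
They show that $0\le\ell\le x^2/3$ and that $u/x^2$ decreases for $x>0$. We now apply Chebyshev's sum inequality, with weights $1/y_n$, to the decreasing sequence $1/y_n$ and the nondecreasing sequence $y_n/(x^2+y_n)$. It gives
\begin{equation}
\frac u{x^2}\le\sum_n\frac{6}{y_n(x^2+y_n)}\le\frac1{15}\sum_n\frac{6}{x^2+y_n}=\frac{\ell}{5x^2}.
\label{cheb}
\end{equation}

\emph{Trial functions.} For $\theta(t)>0$ and $\Delta(t)\ge0$, let
\begin{equation}
\chi_{\theta,\Delta}=s(\pi\theta\tau)\,e^{-\pi^2\Delta\tau^2/6}.
\end{equation}
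This function is positive and has $E=\pi^2(\theta^2+\Delta)/6$. Its logarithmic derivative in $\tau$ is $-\ell(\pi\theta\tau)/\tau-\pi^2\Delta\tau/3$. For $\Delta=0$ one checks that $\chi''/2-\chi'/\tau=(U_\theta+\pi^2\theta^2/6)\chi$. Including the Gaussian factor and the time derivative, we find
\begin{multline}
\frac{\R[\chi_{\theta,\Delta}]}{\chi_{\theta,\Delta}}=-\frac{\pi^2\tau^2}{6}\big(\dot\Delta+G\Delta^2\big)\\
-\Big(\frac{\dot\theta}{\theta}+G\Delta\Big)\ell(\pi\theta\tau)-\gamma\,(U_\theta-U_T).
\label{residual}
\end{multline}

\emph{Proof of} (i). Take $\theta=T$ and $\Delta=D_+$, which stays nonnegative. Since $0\le\ell\le x^2/3$,
\begin{equation}
(\lambda-GD_+)\,\ell(\pi T\tau)\le\frac{\pi^2\tau^2}{6}\,2T^2[\lambda-GD_+]_+ .
\end{equation}
Equation~(\ref{upper}) thus makes the residual nonpositive. Furthermore, $\partial\ln s(\pi\theta\tau)/\partial(\theta^2)=-\ell/2\theta^2\ge-\pi^2\tau^2/6$. Integrating from $T(0)^2$ to $T_0^2$ shows that $\chi\ge\chi_{T,D_+}$ at $t=0$. The comparison principle gives $D\le D_+$.

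Let $\lambda\le\lambda_{\max}$, with $\lambda_{\max}\ge0$. Above the level $\lambda_{\max}/G$ we have $\dot D_+=-GD_+^2<0$, so $D_+$ cannot cross this level from below. If $D_+$ is above it at time $t$, it has therefore been above it all along, and $D_+=D(0)/[1+GD(0)t]<1/(Gt)$. This proves Eq.~(\ref{headline}). During a hold, $\dot D_+=-GD_+^2$ likewise gives $D_+\le1/(Gt_h)$.

\emph{Proof of} (ii). Take $\theta=T_-$ and $\Delta=0$. For a nonincreasing ramp, Eq.~(\ref{lower}) preserves $r=T/T_-\le1$, and it reads $-\dot\theta/\theta=\pi^2\gamma\theta^2(1-r^4)/5$. With $x=\pi\theta\tau$, the monotonicity of $u/x^2$ and Eq.~(\ref{cheb}) give
\begin{align}
U_\theta-U_T&=\pi^2\theta^2\,[u(x)-r^2u(rx)]\nonumber\\
&\le\pi^2\theta^2(1-r^4)\,u(x)\nonumber\\
&\le\pi^2\theta^2(1-r^4)\,\ell(x)/5 .
\end{align}
The residual is nonnegative, and the trial function equals $\chi$ at $t=0$. Hence $\TK\ge T_-$. Since $u\simeq x^2/15$ and $\ell\simeq x^2/3$, the residual vanishes at order $\tau^2$. Equation~(\ref{lower}) therefore gives the exact slope of $\TK^2$ at $t=0$.

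\emph{Proof of} (iii). For $\beta=1$ and $\beta=6/5$, let $Y_\beta$ solve
\begin{equation}
\dot Y=-GY^2+2\beta T^2(\lambda-GY),\qquad Y(0)=0 .
\end{equation}
Substitution shows that $Y_1=T_+^2-T^2$ and $Y_{6/5}=\frac65(T_-^2-T^2)$. The quantity $z=\lambda-GY$ obeys
\begin{equation}
\dot z=(\dot\lambda+\lambda^2)-z\,(\lambda+GY+2\beta GT^2).
\end{equation}
By convexity, $\dot\lambda+\lambda^2=T\,d^2(1/T)/dt^2\ge0$. Since $z(0)\ge0$, we have $z\ge0$ at all times, for both values of $\beta$. For $\beta=1$ this means $Y_1=D_+$, so that $\TK\le T_+$. For $\beta=6/5$ it means that $Y_{6/5}$ is a supersolution of the equation for $Y_1$. Hence $Y_1\le Y_{6/5}$, which is Eq.~(\ref{ratio}).

\emph{Linear ramp.} We shift time so that $T=v|t|$ with $t<0$. The substitution $T_\pm^2=\dot\psi/(\beta G\psi)$ turns Eqs.~(\ref{upper2}) and (\ref{lower}) into $\ddot\psi=(\beta Gv^2t^2)^2\psi$. For a start in the far past, $\psi=|t|^{1/2}K_{1/6}(\beta Gv^2|t|^3/3)$, with $K_{1/6}$ a modified Bessel function. At $t=0$ this gives
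\begin{equation}
T_\pm^2=\frac{\Gamma(5/6)}{6^{1/3}\,\Gamma(7/6)}\Big(\frac{v}{\beta G}\Big)^{2/3}\approx0.670\,\Big(\frac{v}{\beta G}\Big)^{2/3},
\end{equation}
and hence Eq.~(\ref{linear}).

\section{Late-time behavior\label{late}}

For $\theta=T=A/(t+t_0)$ and $\Delta=1/[G(t+t_0)]$, each term in Eq.~(\ref{residual}) vanishes. This is the exact solution~(\ref{exact}).

Now let $tT^2\to0$. Choose a smooth nondecreasing function $A(t)=o(t^{1/2})$ with $A(t)\ge(t+t_0)T(t)$ and $A(0)\ge t_0T_0$. For $\theta=A(t)/(t+t_0)$ and the same $\Delta$, the residual is nonpositive, and the trial function starts below $\chi$. Thus $\TK^2\le\theta^2+\Delta$, and $\limsup Gt\TK^2\le1$.

For the reverse inequality, let $w>0$ and $\sigma=1+2\gamma wt$. The function $\Phi_w=\sigma^{1/2}e^{-w\tau^2/\sigma}$ solves $\partial_t\Phi=\gamma(\Phi''/2-\Phi'/\tau)$. Let $\langle\cdot\rangle$ be the average over an exponential distribution of $w$ with mean $T_0^2$, and set $\chi_1=\langle\Phi_w\rangle/\langle\sigma^{1/2}\rangle$. Then
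\begin{equation}
E[\chi_1]=\frac{\langle w\sigma^{-1/2}\rangle}{\langle\sigma^{1/2}\rangle}=\frac{1}{2\gamma t}\Big(1-\frac{\langle\sigma^{-1/2}\rangle}{\langle\sigma^{1/2}\rangle}\Big).
\end{equation}
The logarithmic time derivative of $\langle\sigma^{1/2}\rangle$ is $\gamma E[\chi_1]$, so $\R[\chi_1]=\gamma U_T\chi_1\ge0$ for every ramp. Initially $\chi_1=1/(1+T_0^2\tau^2)\ge s(\pi T_0\tau)$, by the product formula for $\sinh$. Hence $E\ge E[\chi_1]$, and $\liminf Gt\TK^2\ge1$. This proves Eq.~(\ref{universal}), which covers the power-law ramps with $\alpha>1/2$.

For $0\le\alpha<1/2$, take $\theta=T$ and $\Delta=b/[G(t+t_0)]$ with $b=\max[1,Gt_0D(0)]$. The residual is again nonpositive, so $D=O(1/t)=o(T^2)$. Statement (ii) gives $D\ge0$, and therefore $\TK/T\to1$.

\end{document}
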